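# Lack of selection for every initial datum over a dense set of incompressible vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega$ be a concave non-Osgood modulus of continuity. We show that every bounded, Lipschitz, divergence-free vector field on $\mathbb R^d$, $d\ge2$, has an arbitrarily small divergence-free perturbation in $C^\omega$ along which neither vanishing diffusivity nor convolution selects a solution of the continuity equation. Selection fails for every non-constant bounded initial datum, on every interval $[0,T]$, and for every compactly supported $C^1$ mollifier. If $d\geq3$ and the field is autonomous, the perturbation can be taken autonomous. The conditions on the modulus, the datum and the dimension are optimal, and "dense" cannot be replaced by "residual".

## 1. Introduction

This paper concerns the Cauchy problem

$$\partial_t\rho+\operatorname{div}_x(b\rho)=0,\qquad \rho(0,\cdot)=\bar\rho, \tag{IVP}$$

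on $[0,\infty)\times\mathbb R^d$, for a bounded vector field $b$ and a datum $\bar\rho\in L^\infty(\mathbb R^d)$.

**Definition 1.1.** A *bounded weak solution* of (IVP) is a function which belongs to $C([0,T];w^*-L^\infty(\mathbb R^d))$ for every $T$, solves the equation in distributions, and equals $\bar\rho$ at time $0$. Unless stated otherwise, convergence of solutions means convergence in these spaces.

Such solutions are unique for divergence-free fields of Sobolev or $BV$ regularity [14, 2], but not in general [1, 13]. There are two standard ways of trying to select one. The first replaces $b$ by $b\star\theta_\delta$. Here a *mollifier* $\theta$ is any $C^1_c$ function of integral one, on $\mathbb R^d$ or on $\mathbb R^{1+d}$, and $\theta_\delta$ is its rescaling to length $\delta$. The second lets $\nu\downarrow0$ in

$$\partial_t\rho+\operatorname{div}_x(b\rho)=\nu\Delta\rho,\qquad\rho(0,\cdot)=\bar\rho. \tag{$\nu$-IVP}$$

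Ciampa, Crippa and Spirito [8] and De Lellis and Giri [12] showed that general smooth approximations of $b$ need not select a solution. Colombo, Crippa and Sorella [10] showed that both schemes above can fail, for suitable $C^\alpha$ fields and suitable data. For vanishing diffusivity, Armstrong and Vicol [4] treat a large class of data, and Huysmans and Titi [18] treat all data with a field which is only bounded. It is asked in [10] whether a $C^\alpha$ field can defeat vanishing diffusivity for every non-constant datum. Non-uniqueness was recently obtained for every non-Osgood modulus, by Colombo and Kumar [11] for integrable solutions and by Liss, Luan and Tan [20] for bounded ones.

Our starting point is a theorem of Pitcho [22, Theorem 1.3]. It gives a set of bounded fields, dense in $L^p((0,2);W^{s,p}_{loc}(\mathbb R^2))$ for $sp<1$, each of which has one datum and two specially constructed regularisations with different limits. Remark 1.4 of [22] asks for dense sets on which vanishing diffusivity and convolution fail, for an autonomous version when $d\ge3$, and whether such sets can be dense $G_\delta$ sets. The closest later work is that of Galeati, Giovagnini and Sorella [17]. For a fixed $\alpha<1$ they construct a $C^\alpha$ field without selection in the zero-noise limit, for a wide class of noises, and deduce non-selection by vanishing diffusivity for a suitable datum. They also obtain a density result for such drifts, and an autonomous example for $d\geq3$.

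A *modulus* is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. It is *non-Osgood* if $\int_0^1dr/\omega(r)<\infty$. We put

$$\|u\|_\omega=\sup|u|+\sup_{P\ne P'}\frac{|u(P)-u(P')|}{\omega(|P-P'|)},$$

where $P,P'$ range over space-time. We consider two cases:

- the *time-dependent case*, with $d\ge2$ and fields defined on $\mathbb R\times\mathbb R^d$;
- the *autonomous case*, with $d\ge3$ and fields independent of $t$.

In each case, $\mathcal V^\omega$ is the closure under $\|\cdot\|_\omega$ of the bounded, Lipschitz, divergence-free fields.

**Theorem 1.2.** *Let $\omega$ be a non-Osgood modulus. In both cases there is a dense set $D\subset\mathcal V^\omega$ such that every $b\in D$ admits two sequences $\sigma_q,\tilde\sigma_q\to0^+$ with the following property. For every $\bar\rho\in L^\infty(\mathbb R^d)$ there are bounded weak solutions $\rho,\tilde\rho$ of* (IVP) *such that:*

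1. *for every mollifier $\theta$, the solutions along $b\star\theta_{\sigma_q}$ converge to $\rho$, and those along $b\star\theta_{\tilde\sigma_q}$ converge to $\tilde\rho$;*
2. *the solutions of* ($\nu$-IVP) *converge to $\rho$ along $\nu=\sigma_q^2$, and to $\tilde\rho$ along $\nu=\tilde\sigma_q^2$;*
3. *unless $\bar\rho$ is constant, there is no $T>0$ such that $\rho=\tilde\rho$ on $[0,T]$.*

The choice $\omega(r)=r\log^2r$ near $0$ covers all Hölder exponents below one at once. The theorem therefore answers the question of [10] and the density questions of [22]. It also extends the result of [22] to the whole range $s<1$.

**Corollary 1.3.** *The conclusion of [22, Theorem 1.3] holds for all $1\le p<\infty$ and $0\le s<1$, with one set of vector fields, and with every non-constant bounded initial datum.*

Constants solve both regularised problems, so they must be excluded in item 3. The other restrictions are also necessary.

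**Proposition 1.4.** *The conclusion of Theorem 1.2 holds for no $b\in\mathcal V^\omega$ if $\omega$ is Osgood, and for no autonomous divergence-free $b$ on $\mathbb R^2$ with $\|b\|_\omega<\infty$. In the setting of Theorem 1.2, the fields for which some datum has two bounded weak solutions form a meagre subset of $\mathcal V^\omega$.*

The last assertion is an instance of the known generic uniqueness phenomenon [19, 5, 9].

### 1.1. Outline of ideas

Our building block sends information to infinitely fine scales and brings it back, as in [12, 10]. It consists of shears which are locally constant on most of the domain. Fast oscillations are invisible to diffusion and to convolution, so both schemes follow a smooth truncation of the block. A "swap" makes the outcome depend on the truncation. Versions of these ideas appear in [10, 18, 17]. As in [20], shears of constant strength at dyadic scales fit into finite time because $\omega$ is non-Osgood. We choose them at random and estimate a negative moment of the two-point motion, a familiar tool in random mixing (see [6]).

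The main new step is a Poincaré inequality, Proposition 3.5, which allows us to treat all data. Suppose that a function is almost invariant under the block and under finitely many of its conjugates. A displacement trick from the theory of simple transformation groups (see [15]) shows that it is almost invariant under the linear shears of the torus. By the spectral gap behind the Margulis–Gabber–Galil expanders [16], it is almost constant. This conclusion survives when the block is replaced by arrays of tiny copies, which are small in $C^\omega$.

We insert the resulting field into flow boxes, in the manner of Wilson's plugs [23]. In the time-dependent case this is the transformation used in [22]. Each swap acts only on a small, equidistributed fraction of the trajectories. We can therefore insert infinitely many plugs, even inside one another, without destroying the effect of the earlier ones.

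### 1.2. Plan of the paper

Section 2 contains four auxiliary lemmas. The plugs are built in Section 3 and inserted into a given field in Section 4. The three statements above are proved in Section 5.

## 2. Preliminaries

We fix a non-Osgood modulus $\omega$. Constants implicit in $\lesssim$ depend only on $\omega$ and the dimension. Since $s/\omega(s)$ is non-decreasing, for $0<s\le1$ we have

$$|u|\le Ls\ \text{ and }\ |\nabla u|\le L\quad\Longrightarrow\quad\|u\|_\omega\lesssim Ls/\omega(s), \tag{2.1}$$

where the gradient is taken in all variables. Monotonicity of $\omega$ gives

$$\sum_{i\ge0}\frac{2^{-i}\lambda}{\omega(2^{-i}\lambda)}\le2\int_0^\lambda\frac{dr}{\omega(r)}\longrightarrow0\qquad\text{as }\lambda\to0. \tag{2.2}$$

In particular $s/\omega(s)\to0$. By (2.1) and mollification, smooth fields with bounded derivatives are dense in $\mathcal V^\omega$. We also note that $\|\sum u_i\|_\omega\le3\sup\|u_i\|_\omega$ if the $u_i$ have disjoint supports.

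### 2.1. Measure-preserving maps

Let $m\ge2$ and $Q=(0,1)^m$. We write $\langle g\rangle=\int_Qg$ and $\|g\|=\|g\|_{L^1(Q)}$. All functions are Borel. For measure-preserving bijections we put

$$\mathsf d(F,G)=|\{F\ne G\}|.$$

This distance is invariant under inversion and under composition on either side. If $0\le g\le1$, then $\|g\circ F-g\circ G\|_{L^1}\le\mathsf d(F,G)$.

**Lemma 2.1.** *Let $T$ be a measure-preserving bijection of $Q$ which is affine, with determinant one, on each of finitely many open sets covering almost all of $Q$. For every $\varepsilon>0$ there is a divergence-free field in $C_c^\infty((0,1)\times Q;\mathbb R^m)$ whose time-one map $\tilde T$ satisfies $\mathsf d(T,\tilde T)\le\varepsilon$.*

**Proof.** Choose finitely many disjoint closed balls inside these open sets, whose union $K$ has measure at least $1-\varepsilon$. Their images are disjoint ellipsoids. Shrink the balls, move them to the centres of the ellipsoids, and expand them along paths in $GL^+_m(\mathbb R)$. By isotopy extension, we get a compactly supported smooth isotopy $F_z$ of $Q$ with $F_0=\mathrm{id}$ and $F_1=T$ near $K$.

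We use Moser's construction [21] in its compactly supported form. Let $J>0$ be smooth on a connected open set $U$, and let $J-1$ have compact support and integral zero. Then there is a diffeomorphism $G$, isotopic to the identity with compact support in $U$, such that $(J\circ G)\det DG=1$. On $U=Q$, using a fixed linear right inverse of the divergence, $G$ depends smoothly on $J$ and equals the identity when $J=1$.

Apply this first on $U=Q\setminus K$ with $J=\det DF_1$. We may then assume that $F_1$ preserves volume. Apply it next on $Q$ with $J=\det DF_z$. The resulting isotopy $F_z\circ G_z$ preserves volume and has the same endpoints. Reparametrise it to be stationary near $z=0,1$, and take its velocity. $\square$

For $i\ne j$, let $T_{ij}$ be the map of $Q$ which replaces $y_j$ by $y_j+y_i \bmod 1$.

**Lemma 2.2.** *There is $c_m\geq1$ such that every $g:Q\to\{0,1\}$ satisfies*
$$\min(\langle g\rangle,1-\langle g\rangle)\le c_m\max_{i\ne j}\|g\circ T_{ij}-g\|.$$

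**Proof.** Let $e^2$ be the maximum on the right, so that $\|g\circ T_{ij}-g\|_{L^2}\le e$. For $E\subset\mathbb Z^m$ put $\mu(E)=\|\hat g\|_{\ell^2(E)}$. Applying the map $k_i\mapsto k_i+k_j$ to $E$ changes $\mu(E)$ by at most $e$.

Fix $i\neq j$ and let $E_0=\{k:(k_i,k_j)\ne0\}$. After exchanging $i$ and $j$ if necessary, the set $E=\{k\in E_0:|k_i|\le|k_j|\}$ satisfies $\mu(E)\ge\mu(E_0)/\sqrt2$. Its images under the powers $-3,0,3$ of the above map are disjoint subsets of $E_0$. Hence $\mu(E)\le\mu(E_0)/\sqrt3+3e$, and so $\mu(E_0)\lesssim e$. Summing over $i,j$ gives $\langle g\rangle(1-\langle g\rangle)\lesssim e^2$. $\square$

### 2.2. Random shears of the lattice

For integers $s,M\ge1$, let $h_k(j)=(s-|j-ks|)_+$, and let $(\alpha_k)_{k\in\mathbb Z}$ be independent and uniform on $\{1,\dots,M\}$. The function $\xi=\sum_k\alpha_k(h_k-h_{k+1})$ maps $\mathbb Z$ to $\mathbb Z$. Since each $h_k-h_{k+1}$ has sum zero, for every interval $I$ we have

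$$|\xi|\le Ms,\qquad|\xi(j+1)-\xi(j)|\le2M,\qquad\Big|\sum_{j\in I}\xi(j)\Big|\lesssim Ms^2. \tag{2.3}$$

We call $x\mapsto(x_1+\xi(x_2),x_2)$ a *horizontal shear of scale $s$ and strength $M$*. Vertical shears are defined symmetrically. Different shears are always independent.

**Lemma 2.3.** *There are constants $M_*,C_*$ with the following property. Let $K\geq1$ and $M\ge M_*$. For $k=0,\dots,K-1$ in this order, apply a horizontal and then a vertical shear of scale $2^k$ and strength $M_*$. Then apply a horizontal, a vertical and a horizontal shear of scale $2^K$ and strength $M$. The resulting map $\pi$ satisfies, for all $x\ne x'$ in $\mathbb Z^2$,*
$$\mathbb P\big(|(\pi x-\pi x')_1|<2M^{2/3}2^K\big)\le C_*M^{-1/48}.$$

**Proof.** **Step 1** (One shear.) Let $i<j$ and $c_k=h_k(i)-h_k(j)$. We claim that $\max|c_k|\ge\frac12\min(j-i,s)$. We may assume $0\le i<s$. If $j\le s$, then $c_0=j-i$. If $s<j<2s$, then $|c_0|+|c_2|=j-i$. If $j\ge2s$, then $c_0+c_1=s$. This proves the claim.

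At most four $c_k$ are non-zero, so $|c_k-c_{k+1}|\ge\frac18\min(j-i,s)$ for some $k$. Conditionally on the other amplitudes, $\xi(i)-\xi(j)$ is uniform on a progression of $M$ terms with this gap. Thus, for all $a\in\mathbb R$ and $R>0$,

$$\mathbb P\big(|a+\xi(i)-\xi(j)|<R\big)\le\frac1M\Big(1+\frac{16R}{\min(|i-j|,s)}\Big). \tag{2.4}$$

**Step 2** (Two shears.) Let two points differ by $Z\ne0$. Let $Z'$ be their difference after a horizontal and a vertical shear of scale $s$ and strength $M\ge4$. We use the maximum norm and put $u=\min(|Z|,s)$.

If $|Z_2|\le u/(4M)$, then $|Z_1'|\ge u/2$ by (2.3). Otherwise we use (2.4). In both cases $\mathbb P(|Z'_1|<uM^{-1/2})\le65M^{-1/2}$. A second use of (2.4) gives

$$\mathbb P(|Z_2'|<Ru)\le82RM^{-1/2}\qquad(R\ge1). \tag{2.5}$$

We always have $|Z'|\ge|Z|/(3M)^2$. Therefore
$$\mathbb E|Z'|^{-1/8}\le\big(R^{-1/8}+82RM^{-1/2}(3M)^{1/4}\big)u^{-1/8}.$$
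Take $R=8^8$, and fix $M_*$ so that the bracket is at most $1/4$ for $M=M_*$.

**Step 3** (Iteration.) Let $Z^k$ be the difference after $k$ pairs of shears, and let $a_k=\mathbb E[(2^k/|Z^k|)^{1/8}]$. Then $a_0\le1$ and $a_{k+1}\le\frac12(a_k+1)$, so $a_K\le1$. Hence $|Z^K|\ge M^{-1/6}2^K$ outside an event of probability at most $M^{-1/48}$.

By (2.5), after two more shears the second coordinate of the difference has modulus at least $M^{-1/6}2^K$, outside a further event of probability at most $82M^{-1/2}$. By (2.4), the last shear then gives the required separation with probability at least $1-33M^{-1/6}$. $\square$

### 2.3. Comparison with the flow of a smooth vector field

Let $u$ be smooth and divergence-free, bounded together with its derivatives, and let $X_t$ be its flow from time $0$. We denote by $E(u,\Lambda,r,T)$ the set of $x$ for which the curve $(t,X_tx)$, $0\le t\le T$, comes at distance less than $r$ from the set $\{|\nabla_{t,x}u|>\Lambda\}$.

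**Lemma 2.4.** *Let $b$ be continuous and divergence-free, with $|b|,|u|\le B$. Let $K,\Lambda\ge1$ and $\delta,r\in(0,1]$. Assume that some continuous antisymmetric matrix field $A$ satisfies*
$$|b-u-\operatorname{div}_xA|\le\delta,\qquad|A|\le K\delta^2.$$
*For $|\bar\rho|\le1$, let $\rho$ be either the solution along $b\star\theta_\delta$ or the solution of* ($\nu$-IVP) *with $\nu=\delta^2$. Then, for $\phi\in C_c^1(\mathbb R^d)$ and $t\le T$,*
$$\Big|\int(\rho(t)-\bar\rho\circ X_t^{-1})\phi\,dx\Big|\le C\Big(|E(u,\Lambda,r,T)|+K\Lambda e^{T\Lambda}\frac\delta r\Big),$$
*where $C$ depends only on $B,T,\phi,\theta$.*

**Proof.** Let $\Delta(x)$ be the distance between the curve issued from $x$ and the set $\{|\nabla_{t,x}u|>\Lambda\}$. Put $\zeta=\min(1,(2\Delta/r-1)_+)$, and define
$$\varphi(s,X_sx)=\zeta(x)\phi(X_tx),\qquad 0\le s\le t.$$
This function is Lipschitz, is supported in a fixed ball, and solves $\partial_s\varphi+u\cdot\nabla\varphi=0$. If $\Delta(x)>0$, all the maps $X_{s'}X_s^{-1}$ with $s'\le T$ are $e^{T\Lambda}$-Lipschitz near $X_sx$, by Grönwall's lemma. Hence $|\nabla\varphi|\le Ce^{T\Lambda}/r$.

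Since $|\rho|\le1$ and $\zeta=1$ outside $E=E(u,\Lambda,r,T)$, the integral to be estimated differs by at most $C|E|$ from
$$I=\int\rho(t)\varphi(t)-\int\bar\rho\,\varphi(0).$$

For convolution, $I=\iint\rho\,(b\star\theta_\delta-u)\cdot\nabla\varphi$. Moving the divergence onto the kernel gives $|(b-u)\star\theta_\delta|\le CK\delta$. We may assume that $\theta_\delta$ is supported in the ball of radius $r/2$, since otherwise the lemma is trivial. Then $|u\star\theta_\delta-u|\le C\Lambda\delta$ on the support of $\varphi$, and the bound follows.

For diffusion, the local energy inequality gives $\delta\|\nabla\rho\|_{L^2(\operatorname{supp}\varphi)}\le C$. By antisymmetry of $A$,
$$I=\iint\rho\,(b-u-\operatorname{div}A)\cdot\nabla\varphi-\iint\nabla\varphi\cdot(A+\delta^2\mathrm{Id})\nabla\rho .$$
Thus $|I|\le CK\delta\|\nabla\varphi\|_\infty$. $\square$

## 3. Unperturbed vector fields

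In this section, fields depend on $(z,y)\in\mathbb R\times\mathbb R^m$, take values in $\mathbb R^m$, and are divergence-free in $y$. The variable $z$ plays the role of time.

### 3.1. The building blocks

Fix $0\le\beta\in C_c^\infty((0,1))$ of integral one. The *move* with stream function $H\in C_c^\infty(Q)$ and duration $\tau$ is the field
$$\tau^{-1}\beta(z/\tau)\,(\partial_2H,-\partial_1H,0,\dots,0).$$
It is the divergence of an antisymmetric matrix of size $\lesssim\|H\|_\infty/\tau$, which we call its *potential*. Changing the sign of $H$ inverts the move. We use the same letter for a succession of moves and for the map it generates.

Put $\eta_n=2^{-n}$. Stage $n\ge1$ of the construction involves integers $M_n\geq M_*$ and $K_n\geq1$, and lengths related by

$$\lambda_n=M_n^{-2/3}\ell_{n-1}=2^{K_n}\ell_n,\qquad r_n=\eta_n\ell_n,\qquad\delta_n^2=\frac{M_{n+1}\lambda_{n+1}^2}{\eta_{n+1}}=\frac{M_{n+1}^{-1/3}\ell_n^2}{\eta_{n+1}}. \tag{3.1}$$

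Let $\chi_n\in C_c^\infty(Q)$ equal $1$ at distance at least $\eta_n$ from $\partial Q$, with $|\nabla^j\chi_n|\lesssim\eta_n^{-j}$ for $j\le2$. Given $\xi:\mathbb Z\to\mathbb Z$, let $\bar\xi$ be the standard mollification of $\xi(\lfloor\cdot\rfloor)$ with radius $\eta_n$. To the horizontal shear with profile $\xi$ we associate

$$H(y)=\chi_n(y)\,\ell_n^2\int_0^{y_2/\ell_n}\bar\xi. \tag{3.2}$$

For a vertical shear, we replace $y_2$ by $y_1$ and change the sign. Stage $n$ has three parts.

- **The cascade $W_n$.** Take the shears forming the map $\pi$ of Lemma 2.3 with $(K,M)=(K_n,M_n)$, and perform the associated moves. For a shear of scale $2^k$, put $s=2^k\ell_n$ and use the duration
$$\tau=M_n\eta_n^{-2}\frac{s}{\omega(s)}+\sqrt s+\eta_n\frac s{\lambda_n}. \tag{3.3}$$

- **The swap $S_n$.** This is the move (3.2), of duration $\eta_n$, for a profile $\xi_n:\mathbb Z\to\{0,1\}$. All estimates in this subsection are uniform in the $\xi_n$, which are chosen later.

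- **The return $U_n$.** Let $\mu_n=\eta_n\delta_n^2/\ell_n$. Let $p_n$ be smooth and $1$-periodic, with $|p_n|\le1$ and $p_n'=1$ on $[\eta_n,1]$. Then $U_n$ is the move of duration $\eta_n$ with stream function
$$-\ell_n\mu_n\,\chi_n(y)\,\bar\xi_n(y_2/\ell_n)\,p_n(y_2/\mu_n).$$

The return undoes the swap on most of $Q$, but has a much smaller potential.

For $n=0,1,2,\dots$ we now choose $\Lambda_n$, then $M_{n+1}$, then $\ell_n$. We put $M_0=1$ and ignore conditions on objects which are undefined for $n=0$.

**(a)** Choose $\Lambda_n\ge M_n+\eta_n^{-3}$ which bounds the $(z,y)$-gradients of all moves of the stages before $n$, for all values of the random amplitudes.

**(b)** By (3.1), the ratio $\delta_n/r_n$ does not depend on $\ell_n$. Choose $M_{n+1}$ so large that
$$C_*M_{n+1}^{-1/48}\le\eta_{n+1},\qquad\delta_n/r_n\le e^{-n\Lambda_n}. \tag{3.4}$$

**(c)** Choose $\ell_n\le\eta_{n+1}$, of the form $2^{-K_n}\lambda_n$ if $n\geq1$, so small that the following hold.

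- Whatever $K_{n+1}$ is, the moves of $W_{n+1}$ last at most $7\eta_{n+1}$ in total and displace points by at most $\eta_{n+1}$ in total. The first requirement can be met by (2.2). The displacement is $\lesssim M_{n+1}\lambda_{n+1}$ by (2.3).
- We have $\delta_n^2+\ell_n/\eta_n\le\delta_{n-1}^2$.
- The moves $S_n,U_n$ have norm $\|\cdot\|_\omega$ at most $\eta_n$. This is possible by (2.1). Indeed $\mu_n/\ell_n$ is already fixed, so these moves have size $O(\ell_n)$ and gradient $O(1)$ as $\ell_n\to0$.

All these parameters are deterministic. Let $G_n$ be the set of $y\in Q$ at distance at least $3\eta_n$ from $\partial Q$ such that $y_1,y_2$ are at distance at least $2r_n$ from $\ell_n\mathbb Z$. Then $|Q\setminus G_n|\lesssim\eta_n$.

**Lemma 3.1.**

1. *Every move of stage $n$ has norm $\|\cdot\|_\omega\lesssim\eta_n$. The potentials are $\lesssim\delta_{n-1}^2$ for $W_n$ and $S_n$, and $\lesssim\delta_n^2$ for $U_n$.*
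2. *The map $W_n$ translates $y\in G_n$ by $\ell_n(\pi x-x)$ in the first two coordinates, where $x=(\lfloor y_1/\ell_n\rfloor,\lfloor y_2/\ell_n\rfloor)$. Within spatial distance $r_n$ of a trajectory of $W_n$ or $W_n^{-1}$ starting in $G_n$, the $(z,y)$-gradient of the field is $\lesssim\Lambda_n$. For $S_n$ this bound holds everywhere.*
3. *We have $S_ny=y+\xi_n(\lfloor y_2/\ell_n\rfloor)\ell_ne_1$ on $G_n$, and $\mathsf d(U_nS_n,\mathrm{id})\lesssim\eta_n$.*

**Proof.** By (2.3) and $s\le\eta_n$, a move $V$ of $W_n$ satisfies
$$|V|\lesssim\frac{M_ns}\tau,\qquad|\nabla_yV|\lesssim\frac{M_n}{\eta_n\tau},\qquad|\partial_zV|\lesssim\frac{M_ns}{\tau^2}\le M_n.$$
Hence $\|V\|_\omega\lesssim\eta_n$ by (2.1) and (3.3). Its potential is $\lesssim M_ns^2/\tau\le M_n\lambda_n^2/\eta_n=\delta_{n-1}^2$. The potentials of $S_n$ and $U_n$ are $\lesssim\ell_n/\eta_n$ and $\lesssim\ell_n\mu_n/\eta_n=\delta_n^2$. Together with (c), this proves 1.

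A trajectory starting in $G_n$ stays at distance at least $2\eta_n$ from $\partial Q$. By induction, each move translates it by the prescribed multiple of $\ell_n$, and is constant in $y$ within distance $r_n$ of it. Only $\partial_zV$ then contributes to the gradient. The gradient of $S_n$ is $\lesssim\eta_n^{-3}$. This proves 2.

The formula for $S_n$ follows in the same way. Finally, $U_nS_ny=y$ if $y\in G_n$ and the fractional part of $y_2/\mu_n$ is at least $\eta_n$. $\square$

Let $R_n$ be the translation of $Q$ by $\ell_ne_1$ modulo $1$. For $p\le n$ put $W_{p,n}=W_{p+1}\cdots W_n$ and
$$e_{p,n}=\big|\{y\in Q:|(W_{p,n}R_ny-W_{p,n}y)_1|<\ell_p\}\big|.$$

**Lemma 3.2.** *There are a realisation of the shears, a constant $C$, and a partition of $\mathbb N$ into infinite sets $N_0,N_1$, such that $e_{p,n}\le C2^{-p/2}$ whenever $n\in N_1$ and $p\le n$.*

**Proof.** Let $y,y'\in G_p$ with $|y_1-y_1'|\ge\ell_p$. They correspond to different lattice points. By Lemmas 2.3 and 3.1, with probability at least $1-\eta_p$,
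$$|(W_py-W_py')_1|\ge(2M_p^{2/3}2^{K_p}-1)\ell_p\ge\ell_{p-1}.$$
The map $W_{p,n}$ preserves measure and is independent of $W_p$. Therefore
$$\mathbb Ee_{p-1,n}\le\mathbb Ee_{p,n}+2|Q\setminus G_p|+\eta_p.$$
Since $e_{n,n}\le\ell_n$, we obtain $\mathbb Ee_{p,n}\lesssim2^{-p}$. By Fatou's lemma, $\liminf_n\sum_{p\le n}2^{p/2}e_{p,n}$ is almost surely finite. Fix such a realisation, and let $N_1$ be a subsequence with infinite complement along which the sum is bounded. $\square$

This realisation and the sets $N_0,N_1$ are fixed from now on.

### 3.2. Plugs and their truncations

**Definition 3.3.** A *plug* is a field $v$ together with smooth fields $v_n$, defined for large $n$, all supported in one compact subset of $(0,1)\times Q$. We write $\Phi_{n,z}$ for the flow of $v_n$ from $z=0$, and call $\Psi_n=\Phi_{n,1}$ the *exit map*. We require that, for some finite set $Z\subset(0,1)$ and some $C\geq1$:

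- **(P1)** $\|v_n-v\|_\omega\to0$, and on each compact subset of $\{z\notin Z\}$ we have $v_n=v$ for large $n$;
- **(P2)** $v-v_n=\operatorname{div}_yA_n$, where $A_n$ is continuous, antisymmetric, supported in the same compact set, and $|A_n|\le C\delta_n^2$;
- **(P3)** $|E(v_n,C\Lambda_n,r_n/C,1)|\to0$;
- **(P4)** for $z\notin Z$, the sequence $(\Phi_{n,z})_{n\in N_0}$ is Cauchy for $\mathsf d$.

A divergence-free field in $C_c^\infty((0,1)\times Q)$ is a plug. The class of plugs is stable under permuting the coordinates and under placing rescaled copies in finitely many disjoint subcubes. Since the flows preserve measure, it is also stable under running finitely many plugs in succession and rescaling $z$.

**Lemma 3.4.** *Let $\varepsilon>0$. There are $a>0$ and measure-preserving bijections $\Theta_n$ of $Q$ such that*
$$|\{y:|(\Theta_ny-y)_1|<a\}|\le\varepsilon\qquad\text{for large }n\in N_1. \tag{3.5}$$
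*There is also a family of plugs $v^{\gamma,\kappa}$, $0<\kappa\le\gamma<1$, relatively compact for $\|\cdot\|_\omega$, whose exit maps satisfy the following. For large $n$,*
$$\mathsf d(\Psi_n,\mathrm{id})\le\kappa\ \text{ if }n\in N_0,\qquad\mathsf d(\Psi_n,\mathrm{id})\le3\gamma\ \text{ if }n\in N_1. \tag{3.6}$$
*For every $g:Q\to[0,1]$, as $n\to\infty$ in $N_1$,*
$$\gamma\|g\circ\Theta_n-g\|\le\|g\circ\Psi_n-g\|+\kappa+o(1). \tag{3.7}$$

**Proof.** Choose $p$ such that $e_{p,n}\le\varepsilon/2$ for all $n\geq p$ in $N_1$, and put $\Theta_n=W_{p,n}R_nW_{p,n}^{-1}$. Then (3.5) holds with $a=\ell_p$ and with $\varepsilon/2$ in place of $\varepsilon$.

**Step 1** (The field.) Take any profiles with $\xi_n=0$ for $n\in N_0$. Let $v$ perform, from left to right,
$$W_{p+1}^{-1},\,S_{p+1},\,U_{p+1},\ W_{p+2}^{-1},\,S_{p+2},\,U_{p+2},\ \dots\ \Big|\ \dots,\ W_{p+2},\ W_{p+1}.$$
The total duration is finite, and the bar marks the only singular time. Define $v_n$ by replacing everything from $U_n$ to $W_{n+1}$, inclusive, by zero. Thus

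$$\Psi_n=W_{p,n}\,S_nW_n^{-1}\,(U_{n-1}S_{n-1})W_{n-1}^{-1}\cdots(U_{p+1}S_{p+1})W_{p+1}^{-1}. \tag{3.8}$$

Lemma 3.1(1) gives $\|v-v_n\|_\omega\lesssim\eta_n$, as well as (P1) and (P2). For each $n$ only finitely many fields $v_n$ can occur, so the possible fields $v$ form a relatively compact set.

Property (P3) follows from (a) and Lemma 3.1(2). We discard the trajectories which are outside $G_n$ at the start of $W_n^{-1}$ or of $W_n$, and the points outside $Q$ within distance $r_n$ of it. The speeds are bounded, so passing from spatial to space-time distance only changes the constant.

If $n<n'$ lie in $N_0$, deleting the factors $U_iS_i$ with $i\ge n$ from $\Psi_{n'}$ gives $\Psi_n$. Hence $\mathsf d(\Psi_n,\Psi_{n'})\lesssim\eta_n$. Before the singular time, $\Phi_{n,z}$ is eventually independent of $n$. After it, $\Phi_{n,z}\Psi_n^{-1}$ is eventually independent of $n$. This proves (P4).

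**Step 2** (The swaps.) For $n\in N_1$, let the values $\xi_n(j)$ be independent, and equal to $1$ with probability $\gamma$. Put $Y_n=\{y\in Q:\xi_n(\lfloor y_2/\ell_n\rfloor)=1\}$. For $g:Q\to[0,1]$, the random variables
$$|Y_n|-\gamma\qquad\text{and}\qquad\int_Q(\mathbb 1_{Y_n}-\gamma)\,|g\circ W_{p,n}R_n-g\circ W_{p,n}|$$
have mean zero and variance at most $\ell_n$. As $\sum\ell_n<\infty$, they tend to zero almost surely. By separability of $L^1(Q)$, one realisation works for all $g$. Fix it, and then reset $\xi_n=0$ for $n<n_0$.

Let $R_n'$ equal $R_n$ on $Y_n$ and the identity elsewhere, with $Y_n=\emptyset$ for $n\in N_0$. By (3.8) and Lemma 3.1(3),
$$\mathsf d(\Psi_n,W_{p,n}R_n'W_{p,n}^{-1})\lesssim\eta_{n_0}.$$
For $n_0$ large this distance is at most $\kappa$, and (3.6) and (3.7) follow.

Finally, change $z$ affinely and shrink $Q$ about its centre by a factor close to $1$, so that the supports lie in a compact subset of $(0,1)\times Q$. Conjugate $\Theta_n$ accordingly and extend it by the identity. This preserves (3.6) and (3.7). After decreasing $a$, it costs at most $\varepsilon/2$ in (3.5). $\square$

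### 3.3. A Poincaré inequality

**Proposition 3.5.** *For every $\varepsilon>0$ there are a plug $v$ and a constant $C$ with the following properties. We have $\|v\|_\omega\le\varepsilon$, and $\mathsf d(\Psi_n,\mathrm{id})\le\varepsilon$ for large $n$. For all large $n'\in N_0$ and all functions $g,g_n:Q\to[0,1]$,*
$$\|g-\langle g\rangle\|\le\varepsilon+C\liminf_{N_1\ni n\to\infty}\int_0^1\|g_n\circ\Phi_{n,z}^{-1}-g\circ\Phi_{n',z}^{-1}\|\,dz. \tag{3.9}$$

**Proof.** It suffices to treat $\varepsilon<1/(16c_m)$ and to obtain (3.9) with error $(8c_m+1)\varepsilon$. Apply Lemma 3.4. We may assume that $1/a$ is an integer. In Steps 1 and 2, $n\in N_1$ is large.

**Step 1** (One cube.) Let $P_i$ exchange the coordinates $1$ and $i$, and put $\Theta=P_i\Theta_nP_i$. By (3.5), $\Theta$ changes $\lfloor y_i/a\rfloor$ outside a set of measure $\varepsilon$. Let $T_{ijk}$ equal $T_{ij}$ on the slice $\{\lfloor y_i/a\rfloor=k\}$ and the identity elsewhere. If $y$ lies in this slice and $\Theta y$ does not, then $T_{ijk}\Theta y=\Theta y$, and so
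$$|g(T_{ij}y)-g(y)|\le|g(T_{ijk}\Theta y)-g(T_{ijk}y)|+|g(\Theta y)-g(y)|.$$
Integration gives
$$\|g\circ T_{ij}-g\|\le\varepsilon+\|g\circ\Theta-g\|+\sum_k\|g\circ T_{ijk}\Theta T_{ijk}^{-1}-g\|.$$
Lemma 2.1 provides maps $\tilde T_{ijk}$ with $\mathsf d(T_{ijk},\tilde T_{ijk})\le a\varepsilon$. Substituting them changes the sum by at most $2\varepsilon$. Let $\mathcal F$ be the finite list of the maps $P_i$ and $\tilde T_{ijk}P_i$. By Lemma 2.2, every indicator function $g$ satisfies

$$\min(\langle g\rangle,1-\langle g\rangle)\le c_m\Big(3\varepsilon+\sum_{F\in\mathcal F}\|g\circ F\Theta_nF^{-1}-g\|\Big). \tag{3.10}$$

**Step 2** (Small cubes.) Let $1/h\ge2$ be an integer. The subcubes of $Q$ with side $h$ and vertices in $\frac h2\mathbb Z^m$ split into $2^m$ families of disjoint cubes, one of which tiles $Q$. Number the pairs consisting of a family and a map $F\in\mathcal F$ by $l=1,\dots,L$. The number $L$ does not depend on $h$. Let $\Theta_n^l$ be the rescaled copy of $F\Theta_nF^{-1}$ in each cube of the family, and the identity elsewhere. We claim that, for $g:Q\to[0,1]$,

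$$\|g-\langle g\rangle\|\le8c_m\varepsilon+\frac1{\varepsilon h^m}\sum_{l=1}^L\|g\circ\Theta_n^l-g\|. \tag{3.11}$$

By the layer-cake formula we may assume that $g$ is an indicator. If the sum exceeds $\varepsilon h^m$, there is nothing to prove. Otherwise, (3.10) shows that the average of $g$ on every small cube is within $4c_m\varepsilon<1/4$ of $0$ or of $1$. Two cubes which share half their volume must satisfy the same alternative, so all cubes do. Thus $\min(\langle g\rangle,1-\langle g\rangle)\le4c_m\varepsilon$, which gives (3.11).

**Step 3** (The plug.) For $F\in\mathcal F$ there is a plug with exit maps $F\Psi_nF^{-1}$. Indeed, permute the coordinates of $v^{\gamma,\kappa}$ and, if necessary, run it between smooth fields generating $\tilde T_{ijk}^{-1}$ and $\tilde T_{ijk}$. Placing a rescaled copy in each cube of the family gives the *layer* $l$, with exit maps $\Psi_n^l$. The pair $\Psi^l_n,\Theta_n^l$ inherits (3.6) and (3.7).

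Divide $(0,1)$ into $2L+1$ equal intervals. Let $v$ run the layers on the even-numbered intervals and vanish on the others, which we call pauses.

The operator $V\mapsto\sum_c hV(z,(y-y_c)/h)$, where $y_c$ runs over the lower corners of the cubes of a family, has norm at most $3$ on fields supported in $(0,1)\times Q$. This follows from $h\,\omega(s/h)\le\omega(s)$. By (2.1), it tends to zero on each smooth such field as $h\to0$, hence uniformly on compact subsets of their closure. We can thus fix $h$ so that $\|v\|_\omega\le\varepsilon$ for all $\gamma,\kappa$. We then take $\gamma=\varepsilon/(3L)$, which gives the bound on the exit maps.

Let $I_n$ be the integral in (3.9). On the pause after layer $l$, the two functions in the integrand are independent of $z$. Call them $g_n^l$ and $g^l$, where $l=0$ denotes the first pause. For large $n'\in N_0$,
$$\|g_n^l-g^l\|\le(2L+1)I_n,\qquad\|g^l-g\|\le L\kappa,\qquad g_n^l\circ\Psi_n^l=g_n^{l-1}.$$
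Hence $\|g\circ\Psi_n^l-g\|\le2(2L+1)I_n+2L\kappa$. Combining this with (3.7) and (3.11), we get
$$\|g-\langle g\rangle\|\le8c_m\varepsilon+\frac{L(2L+1)}{\varepsilon h^m\gamma}\big(\kappa+2\liminf I_n\big).$$
It remains to choose $\kappa$ small. $\square$

## 4. Perturbed vector fields

### 4.1. Admissible fields and flow boxes

The following class will be stable under the insertion of plugs.

**Definition 4.1.** A field $b\in\mathcal V^\omega$ is *admissible* if it comes with smooth fields $b_n\in\mathcal V^\omega$ with bounded derivatives and flows $X^n_t$, a compact null set $\Sigma$, and a constant $C\ge1$, such that:

- **(B1)** $\|b_n-b\|_\omega\to0$, and outside each neighbourhood of $\Sigma$ we have $b_n=b$ for large $n$;
- **(B2)** $b-b_n=\operatorname{div}_xA_n$, where $A_n$ is continuous, antisymmetric, and $|A_n|\le C\delta_n^2$;
- **(B3)** $|E(b_n,C\Lambda_n,r_n/C,T)|\to0$ for every $T$;
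- **(B4)** for almost every $t>0$, the sequence $(X_t^n)_{n\in N_0}$ is Cauchy for $\mathsf d$.

In the time-dependent case we require $\Sigma\subset(0,\infty)\times\mathbb R^d$. In the autonomous case we require that $\Sigma\subset\mathbb R^d$, and that $\Omega=\{x\notin\Sigma:b(x)\ne0\}$ be connected and of full measure.

For $f:\mathbb R^d\to[0,1]$ we write $\rho_n(t)=f\circ(X_t^n)^{-1}$, and we abbreviate $\|\cdot\|_{(T)}=\|\cdot\|_{L^1((0,T)\times\mathbb R^d)}$. By (B1) and finite speed of propagation, the $\rho_n$ with $n$ large coincide outside a fixed ball for $t\le1$. By (B4), there is a function $\rho_\infty$ with $\|\rho_n-\rho_\infty\|_{(1)}\to0$ along $N_0$.

In the autonomous case we take $m=d-1$. A *box* of length $a$ is a smooth embedding $\Gamma:[0,a]\times\bar Q\to\Omega$ with constant Jacobian and $\partial_z\Gamma=b\circ\Gamma$. Its *sections* are the sets $\Gamma(\{z\}\times\bar Q)$, and the last section is its *end*. To construct a box, parametrise a small transversal hypersurface so that the flux of $b$ has constant density, and let it flow. Every box extends to a slightly longer one.

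**Lemma 4.2.** *Let $b$ be admissible and autonomous, let $\psi\in C_c^\infty(\Omega)$ have integral zero, and let $\varepsilon>0$. There are finitely many boxes $\Gamma_\alpha$, of lengths $a_\alpha<\varepsilon$ and with pairwise disjoint ends, and a decomposition $\psi=\sum\psi_\alpha$ with the following property. Each $\psi_\alpha$ is smooth, is supported in the interior of $\Gamma_\alpha$, and satisfies $\int_Q\psi_\alpha(\Gamma_\alpha(z,y))\,dy=0$ for every $z$.*

**Proof.** Since $\Omega$ is connected, $\psi=\operatorname{div}F$ for some $F\in C_c^\infty(\Omega;\mathbb R^d)$. Each point of $\Omega$ is interior to two short boxes whose sections have different tangent hyperplanes at that point. These hyperplanes span $\mathbb R^d$. By a partition of unity, $F$ is a finite sum of fields $F_\alpha$, each supported inside a short box and tangent to its sections. The functions $\psi_\alpha=\operatorname{div}F_\alpha$ have integral zero on the sections.

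We separate the ends one box at a time, by a sliding argument as in [7]. Let $K$ be the union of the ends already fixed, and let $\Gamma$ be the next box, of length $a$. By transversality, each orbit meets $K$ at a discrete set of times. So every $y\in Q$ lies in the interior of a closed cube $Q_y\subset Q$ such that $\Gamma(\{a_y\}\times Q_y)$ misses $K$, for some $a_y$ slightly larger than $a$. Finitely many of these interiors cover the $y$-projection of the support of the corresponding $F_\alpha$. Perturb their levels $a_y$ to be distinct, split $F_\alpha$ by a partition of unity in $y$, and rescale each $Q_y$ to $\bar Q$. $\square$

### 4.2. Inserting a plug

**Proposition 4.3.** *Let $b$ be admissible, let $\psi\in L^1(\mathbb R^d)$ have integral zero, and let $0<\varepsilon<1$. There are an admissible field $b'$ with $\|b'-b\|_\omega\le\varepsilon$, and constants $C',n_*$, such that for every $f:\mathbb R^d\to[0,1]$,*
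$$\|\rho_n'-\rho_n\|_{(1)}\le\varepsilon\qquad\text{for all }n\ge n_*, \tag{4.1}$$
$$\Big|\int f\psi\Big|\le\varepsilon+C'\liminf_{N_1\ni n\to\infty}\|\rho_n'-\rho_\infty'\|_{(\varepsilon)}. \tag{4.2}$$
*Here $\rho'_n,\rho'_\infty$ are the functions associated with $b'$ and $f$.*

**Proof.** Steps 1–4 treat the autonomous case. At the cost of an error $\varepsilon/2$ in (4.2), we may assume that $\psi\in C_c^\infty(\Omega)$.

**Step 1** (Construction.) Apply Lemma 4.2 with $\varepsilon/2$. Let $J_\alpha>0$ be the absolute Jacobian of $\Gamma_\alpha$, and let $J=\sum J_\alpha$. For small $\tau<\varepsilon/2$ the boxes extend by $\tau$, and the maps
$$\hat\Gamma_\alpha(z,y)=\Gamma_\alpha(a_\alpha+\tau z,y),\qquad(z,y)\in[0,1]\times\bar Q,$$
have disjoint images. Their union $S$ has measure $\tau J$. In these coordinates, $b=\tau^{-1}(1,0)$. For large $n$, $b_n=b$ near all the extended boxes.

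Let $v$ be the plug of Proposition 3.5 with parameter $\kappa$, where $\kappa$ is chosen after $\tau$. In each chart $\hat\Gamma_\alpha$, set
$$b'=\tau^{-1}(1,v),\qquad b'_n=\tau^{-1}(1,v_n).$$
Outside $S$, set $b'=b$ and $b_n'=b_n$. These fields are divergence-free, because the Jacobians are constant. For $\kappa$ small, $\|b'-b\|_\omega\le\varepsilon$.

**Step 2** (Admissibility.) Add the sets $\hat\Gamma_\alpha(Z\times\bar Q)$ to $\Sigma$. Then (B1) follows from (P1). No zeros are created. Each piece removed from $\Omega$ is a compact flat cube of codimension one inside a larger chart, so $\Omega$ remains connected and of full measure.

A map $\hat\Gamma$ with constant Jacobian pushes $\operatorname{div}A$, for antisymmetric $A$, forward to $\operatorname{div}\big((D\hat\Gamma\,A\,D\hat\Gamma^{\top})\circ\hat\Gamma^{-1}\big)$. Thus (P2) gives (B2).

Let $K\subset\operatorname{int}S$ be a compact set carrying all the perturbations, and let $B$ bound all the speeds. Choose $t_0>0$ such that $4Bt_0$ is less than both $\operatorname{dist}(K,\partial S)$ and $\operatorname{dist}(S,\Sigma)$.

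For a large constant $C''$, the set $\{|\nabla b_n'|>C''\Lambda_n\}$ is contained in the union of two sets. The first is $\{|\nabla b_n|>C\Lambda_n\}$, which lies in any given neighbourhood of $\Sigma$ for large $n$. The second is the image of the corresponding set for $v_n$, which lies in $K$. A trajectory of duration $t_0$ passing within $r_n/C''$ of the first set avoids $S$, and is a trajectory of $b_n$. One passing within $r_n/C''$ of the second stays in $S$, and is a piece of a trajectory of the plug. So (B3) for $b$ and (P3) give (B3) for $b'$ with $T=t_0$. The flows are autonomous and preserve measure, so (B3) follows for all $T$.

For $t\le t_0$, the flow of $b_n'$ agrees with that of $b_n$ at points farther than $Bt_0$ from $K$. At the other points it reads
$$(z,y)\mapsto(z+t/\tau,\ \Phi_{n,z+t/\tau}\Phi_{n,z}^{-1}y).$$
By (P4) and dominated convergence in $z$, (B4) holds for almost every $t\le t_0$. The group property extends it to almost every $t>0$.

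**Step 3** (Proof of (4.1).) Let $\mathcal T_n=\bigcup_\alpha\hat\Gamma_\alpha([0,1]\times\{\Psi_n\ne\mathrm{id}\})$. For large $n$, $|\mathcal T_n|\le\kappa\tau J$. Let $\mathcal E_n$ consist of $S$ and of the points whose $b_n$-trajectory meets $\mathcal T_n$ by time $1$. A trajectory which starts outside $S$ and meets $\mathcal T_n$ by time $1$ spends at least a time $\tau$ in it before time $2$. By preservation of measure,

$$|\mathcal E_n|\le|S|+2|\mathcal T_n|/\tau\le(\tau+2\kappa)J. \tag{4.3}$$

If $x\notin\mathcal E_n$, the trajectories of $b_n$ and $b_n'$ from $x$ coincide at every time $t\le1$ at which the former is outside $\operatorname{int}S$. For each $t\le1$, the two flows are therefore at $\mathsf d$-distance at most $2(\tau+\kappa)J$. This gives (4.1) for $\tau,\kappa$ small.

**Step 4** (Proof of (4.2).) Fix $\alpha$, and put $g_n(t,y)=\rho_n'(t,\hat\Gamma_\alpha(0,y))$. Then

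$$\rho_n'(t+\tau z,\hat\Gamma_\alpha(z,y))=g_n(t,\Phi_{n,z}^{-1}y). \tag{4.4}$$

Let $n'\in N_0$ be large and $0<t<a_\alpha$. By Step 3, $g_{n'}(t,y)=f(x)$ for $x=\Gamma_\alpha(a_\alpha-t,y)$, unless $x\in\mathcal E_{n'}$. Since $\psi_\alpha$ has integral zero on sections,
$$\Big|\int f\psi_\alpha\Big|\le\|\psi_\alpha\|_\infty\Big(|\mathcal E_{n'}|+J_\alpha\int_0^{a_\alpha}\|g_{n'}(t)-\langle g_{n'}(t)\rangle\|\,dt\Big).$$
Apply (3.9) for each $t$, with $g=g_{n'}(t)$. By Fatou's lemma, (4.3) and (4.4),
$$\Big|\int f\psi_\alpha\Big|\le\|\psi_\alpha\|_\infty\Big((\tau+3\kappa)J+\frac C\tau\liminf_{N_1\ni n\to\infty}\|\rho_n'-\rho_{n'}'\|_{(\varepsilon)}\Big).$$
Let $n'\to\infty$ in $N_0$ and sum over $\alpha$. The $\psi_\alpha$ and $J$ were fixed before $\tau$ and $\kappa$, so (4.2) follows for $\tau,\kappa$ small.

**Step 5** (The time-dependent case.) Take $m=d$, and assume as before that $\psi\in C_c^\infty$. Let $\mathcal L$ be a homothety with $\operatorname{supp}\psi\subset\mathcal L(Q)$. Let $\tau<\varepsilon$ be so small that $\Sigma\subset\{t>\tau\}$. On $[0,\tau]$ the field $b$ has a smooth flow $X_t$. Following [22], set
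$$b'(t,x)=b(t,x)+\tau^{-1}D(X_t\mathcal L)(y)\,v(t/\tau,y),\qquad x=X_t\mathcal Ly,$$
for $0\le t\le\tau$, and $b'=b$ at other times. Define $b_n'$ likewise from $b_n$ and $v_n$. For large $n$, its flow is
$$X_t^n\circ\mathcal L\,\Phi_{n,t/\tau}\,\mathcal L^{-1},$$
where $\Phi_{n,z}=\Psi_n$ for $z\ge1$.

This formula and (P1)–(P4) show that $b'$ is admissible, with (B2) obtained as in Step 2. The left side of (4.1) is at most $(\tau+\kappa)|\mathcal L(Q)|$. Finally, (3.9) with $g=g_n=f\circ\mathcal L$ gives (4.2) for $\kappa$ small. $\square$

## 5. Regularised vector fields

**Proof of Theorem 1.2.** Let $b^0\in\mathcal V^\omega$ be smooth with bounded derivatives, and let $0<\varepsilon<1$. In the autonomous case, Sard's theorem allows us to add an arbitrarily small constant so that the zeros of $b^0$ are isolated. Then $b^0$ is admissible, with $b^0_n=b^0$ and $\Sigma=\emptyset$. It suffices to find a field $b$ with the required properties and $\|b-b^0\|_\omega\le\varepsilon$.

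**Step 1** (The field and the two sequences.) Let $(\psi_k)_{k\geq1}$ be a dense sequence in the space of $L^1(\mathbb R^d)$ functions with integral zero, and let $\varepsilon_1=\varepsilon/2$. Given $b^{k-1}$ and $\varepsilon_k$, Proposition 4.3 applied with $\psi_k$ and $\varepsilon_k$ gives an admissible field $b^k$ and a constant $C_k\ge1$ in (4.2).

Let $C$ be the constant of Definition 4.1 for $b^k$. Choose $n_k\in N_0$ and $\tilde n_k\in N_1$ larger than $k$ and than all the thresholds $n_*$ met so far. By (B1), (B3) and (3.4), we can require that, for $n\in\{n_k,\tilde n_k\}$,

$$\|b_n^k-b^k\|_\omega+|E(b_n^k,C\Lambda_n,r_n/C,k)|+C^3\Lambda_ne^{kC\Lambda_n}\frac{\delta_n}{r_n}\le\frac1k. \tag{5.1}$$

Put $\sigma_k=\delta_{n_k}$, $\tilde\sigma_k=\delta_{\tilde n_k}$, and $\varepsilon_{k+1}=\frac12\min(\varepsilon_k/C_k,\sigma_k,\tilde\sigma_k)$. Then $b^k$ converges in $\mathcal V^\omega$ to a field $b$ with $\|b-b^0\|_\omega\le\varepsilon$, and

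$$\|b-b^k\|_\omega\le\sum_{l>k}\varepsilon_l\le\min(\varepsilon_k/C_k,\ \sigma_k,\ \tilde\sigma_k). \tag{5.2}$$

**Step 2** (Convergence of the two schemes.) The smooth fields $b^q_{n_q}$ and $b^q_{\tilde n_q}$ converge uniformly to $b$. Let $\rho^q$ and $\tilde\rho^q$ be the solutions along them with datum $\bar\rho$.

By the Arzelà–Ascoli theorem and a diagonal argument, both converge along one subsequence for a countable dense set of data in $L^1$, which we take bounded. The solution operators are $L^1$ contractions with uniformly finite speed of propagation. Hence the same subsequence works for every bounded datum. From now on $q$ ranges over this subsequence. The limits $\rho,\tilde\rho$ are bounded weak solutions along $b$.

By (B2) and (5.2), Lemma 2.4 applies to $b$ with $(u,\delta)=(b^q_{n_q},\sigma_q)$ and with $(u,\delta)=(b^q_{\tilde n_q},\tilde\sigma_q)$. By (5.1), its right side tends to zero for every $T$, $\phi$ and $\theta$. This proves items 1 and 2.

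**Step 3** (Strong convergence.) Suppose that $\rho=\tilde\rho$ on $[0,T]$, where $0<T\le1$. By linearity we may assume that $f=\bar\rho$ takes values in $[0,1]$. Write $\rho_n^k,\rho^k_\infty$ for the functions associated with $b^k$ and $f$. By (4.1) and (5.2), for $q\ge k$,

$$\|\rho^q-\rho_{n_q}^k\|_{(1)}\le\varepsilon_k/C_k,\qquad\|\tilde\rho^q-\rho^k_{\tilde n_q}\|_{(1)}\le\varepsilon_k/C_k. \tag{5.3}$$

Since $n_q\in N_0$, we have $\rho^k_{n_q}\to\rho_\infty^k$ for each $k$. So $(\rho^q)$ is Cauchy for $\|\cdot\|_{(1)}$, and

$$\|\rho^q-\rho\|_{(1)}\to0,\qquad\|\rho-\rho_\infty^k\|_{(1)}\le\varepsilon_k/C_k. \tag{5.4}$$

In particular, $\rho^2$ solves (IVP) with datum $f^2$. So does any weak-$*$ limit point $\zeta$ of $(\tilde\rho^q)^2$. On $[0,T]$, convexity gives $\zeta\ge\tilde\rho^2=\rho^2$. Thus $\zeta-\rho^2$ is a non-negative bounded solution with zero datum. Testing with $e^{-\sqrt{1+|x|^2}}$ and using Grönwall's lemma shows that it vanishes. Therefore $\tilde\rho^q\to\rho$ strongly in $L^2_{loc}([0,T]\times\mathbb R^d)$.

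**Step 4** (The datum is constant.) Fix $k$ with $\varepsilon_k\le T$. For large $q$ and $t\le1$, the functions $\rho^k_{\tilde n_q}-\rho^k_\infty$ vanish outside a fixed ball. By the strong convergence just proved, (5.3) and (5.4),
$$\limsup_{q\to\infty}\|\rho^k_{\tilde n_q}-\rho_\infty^k\|_{(\varepsilon_k)}\le2\varepsilon_k/C_k.$$
Now (4.2) gives $|\int f\psi_k|\le3\varepsilon_k$. Every tail of the sequence $(\psi_k)$ is dense, and $\varepsilon_k\to0$. So $f$ annihilates every integrable function of integral zero, and is therefore constant. This proves item 3. $\square$

**Proof of Corollary 1.3.** Take $D$ from the time-dependent case, with $d=2$ and $\omega(r)=r\log^2r$ near $0$. Consider the fields $b+w$ with $b\in D$ and $w\in C_c^\infty((0,2)\times\mathbb R^2;\mathbb R^2)$. Since $\|b\|_\omega$ can be arbitrarily small, they are dense in $L^p((0,2);W^{s,p}_{loc})$ for all $p<\infty$ and $s<1$. They include fields uniformly close to any constant, so this set is not bounded at any time in the sense of [22].

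Let $\theta$ be a smooth space-time mollifier. The regularisations $b\star\theta_{\sigma_q}+w$ and $b\star\theta_{\tilde\sigma_q}+w$ have divergence $\operatorname{div}w$. Their solutions are thus uniformly bounded, and they converge along a subsequence as in Step 2 above. Since $w=0$ for small times, the two limits differ for every non-constant datum. $\square$

**Proof of Proposition 1.4.** If $\omega$ is Osgood, the integral curves of $b$ are unique. The flows of $b\star\theta_\delta$ then converge locally uniformly to the flow of $b$, so convolution selects a solution for every datum. (See also [3] for the resulting uniqueness theory.)

If $b\neq0$ is autonomous and divergence-free on $\mathbb R^2$, then $b=\nabla^\perp H$ with $H$ of class $C^1$, Lipschitz and non-constant. Along a trajectory of $b\star\theta_\delta$, the function $H$ varies by at most $t\|b\|_\infty\|b\star\theta_\delta-b\|_\infty$ in time $t$. So convolution selects the steady solution for the non-constant datum $\arctan H$. The case $b=0$ is trivial.

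Finally, let $O_k$ be the set of $b\in\mathcal V^\omega$ such that $\|b-w\|_\infty<e^{-k(1+\operatorname{Lip}w)}$ for some smooth $w\in\mathcal V^\omega$ with bounded derivatives. This set is open and dense. Let $b\in\bigcap_kO_k$, and let $\rho$ be a bounded weak solution with zero datum. Testing with $\phi\in C_c^\infty$ transported backwards along $w$ gives, for $k\ge t$,
$$\Big|\int\rho(t)\phi\Big|\le Ce^{t\operatorname{Lip}w}\|b-w\|_\infty\le Ce^{-k},$$
with $C$ independent of $k$. Hence $\rho=0$, and uniqueness holds on a residual set. $\square$

## References

1. M. Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, *Ann. of Math.* 107 (1978).
2. L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004).
3. L. Ambrosio, G. Crippa, Continuity equations and ODE flows with non-smooth velocity, *Proc. Roy. Soc. Edinburgh A* 144 (2014).
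4. S. Armstrong, V. Vicol, Anomalous diffusion by fractal homogenization, arXiv:2305.05048.
5. P. Bernard, Some remarks on the continuity equation, arXiv:1203.2895.
6. A. Blumenthal, M. Coti Zelati, R. Gvalani, Exponential mixing for random dynamical systems and an example of Pierrehumbert, *Ann. Probab.* 51 (2023).
7. R. Bowen, P. Walters, Expansive one-parameter flows, *J. Differential Equations* 12 (1972).
8. G. Ciampa, G. Crippa, S. Spirito, Smooth approximation is not a selection principle for the transport equation with rough vector field, arXiv:1902.08084.
9. F. Cianfrocca, S. Modena, On some typicality and density results for nonsmooth vector fields and the associated ODE and continuity equation, arXiv:2507.22754.
10. M. Colombo, G. Crippa, M. Sorella, Anomalous dissipation and lack of selection in the Obukhov–Corrsin theory of scalar turbulence, arXiv:2207.06833.
11. R. Colombo, A. Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.
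12. C. De Lellis, V. Giri, Smoothing does not give a selection principle for transport equations with bounded autonomous fields, arXiv:2011.12093.
13. N. Depauw, Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan, *C. R. Math. Acad. Sci. Paris* 337 (2003).
14. R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).
15. D. B. A. Epstein, The simplicity of certain groups of homeomorphisms, *Compositio Math.* 22 (1970).
16. O. Gabber, Z. Galil, Explicit constructions of linear-sized superconcentrators, *J. Comput. System Sci.* 22 (1981).
17. L. Galeati, F. Giovagnini, M. Sorella, Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations, arXiv:2606.07096.
18. L. Huysmans, E. S. Titi, Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation, arXiv:2307.00809.
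19. P.-L. Lions, Sur les équations différentielles ordinaires et les équations de transport, *C. R. Acad. Sci. Paris Sér. I* 326 (1998).
20. K. L. Liss, K. Luan, C. Tan, Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport, arXiv:2611.24784.
21. J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).
22. J. Pitcho, On the lack of selection for the transport equation over a dense set of vector fields, arXiv:2404.19687.
23. F. W. Wilson, On the minimal sets of non-singular vector fields, *Ann. of Math.* 84 (1966).
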